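# A birthday-problem proof of the Bongers–Taylor theorem on transversal projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bongers and Taylor extended Mattila's lower bound for the Favard length of a neighborhood to transversal families of continuous maps. We prove their theorem from first principles in under a page. Throw $N$ random points into the neighborhood, put small balls around their images, and delete one ball from each colliding pair. On average at least half of the balls survive, and their total measure gives the bound. The proof uses no differentiation of measures, no covering lemma and no Cauchy–Schwarz inequality.

## 1. The theorem

We use the setting of Bongers and Taylor [BT, Definitions 1.2 and 1.3]. Numbering refers to the arXiv version.

Let $1\le m<n$ be integers, let $\Omega\subset\mathbb R^n$, and let $A$ and $X$ be subsets of Euclidean spaces. Let $\psi$ be a Borel probability measure on $A$, and let $h$ be a locally finite Borel measure on $X$. Let $\pi_\alpha:\Omega\to X$, for $\alpha\in A$, be maps such that $(\alpha,x)\mapsto\pi_\alpha x$ is continuous.

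Balls are open unless stated otherwise, and $E(r)$ is the open $r$-neighborhood of $E$. On the target side, balls and neighborhoods are taken in $X$.

Assume that there are constants $a,c,\delta_0>0$ such that, for $0<\delta\le\delta_0$,

$$
h(B(u,\delta))\ge a\delta^m\qquad(u\in X),\tag{H}
$$

$$
\psi\{\alpha:|\pi_\alpha x-\pi_\alpha y|\le\delta\}\le \frac{c\,\delta^m}{|x-y|^m}\qquad(x\ne y\text{ in }\Omega).\tag{T}
$$

Condition (T) is called *$m$-transversality*.

**Theorem.** *Let $\mu$ be a Borel probability measure on a compact set $F$, and let $r>0$ satisfy $F(r)\subset\Omega$. Put*

$$
G(s)=\int\mu(B(x,s))\,d\mu(x),\qquad J=m\int_r^\infty\frac{G(s)}{s^{m+1}}\,ds,
$$

*so that $0<J\le r^{-m}$. Then*

$$
\int_A h\big(\pi_\alpha(F(r))\big)\,d\psi(\alpha)\ \ge\ \frac{a}{6^{m+1}cJ}.\tag{1}
$$

*In particular, if $\mu(B(x,s))\le bs^t$ for all $x\in F$ and $s\ge r$, then*

$$
\int_A h\big(\pi_\alpha(F(r))\big)\,d\psi(\alpha)\ \ge\ \frac{a}{6^{m+1}c}\cdot
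\begin{cases}
\dfrac{m-t}{mb}\;r^{m-t}, & t<m,\\[3mm]
\dfrac{1}{1+mb\log(1/r)}, & t=m,\ r<1.
\end{cases}\tag{2}
$$

Estimate (2) gives the main theorem of [BT], their Theorem 1.5: the average is $\gtrsim r^{m-t}$ if $t<m$, and $\gtrsim1/\log(1/r)$ for small $r$ if $t=m$. The inclusion $F(r)\subset\Omega$ and the local finiteness of $h$ are tacit in [BT]. Their proof uses both, and Section 4 shows that neither can simply be dropped.

## 2. Earlier proofs, and what is new

Mattila [M1] proved the theorem for orthogonal projections. The logarithm is sharp already in that case, by the random examples of Peres and Solomyak [PS]. Bond, Łaba and Zahl [BLZ] proved an analogue for radial projections. Cladek, Davey and Taylor [CDT] treated projections of the four-corner Cantor set along curves. The general theorem is due to Bongers and Taylor, and recent work such as [LMT] still relies on it.

Three lines of argument are relevant for comparison.

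* **The proof in [BT]** follows Mattila. It constructs an auxiliary measure near $F$ and bounds its energy. It then uses the differentiation theorem for Radon measures to show that almost every pushforward has an $L^2$ density, and applies Cauchy–Schwarz twice.
* **López, Moreira and Silva [LMS]** give a more elementary passage from energy to the measure of images. They replace the differentiation theorem by a Vitali covering argument. They still use lower densities, Radon–Nikodym derivatives, an $L^2$ bound and Cauchy–Schwarz. They do not treat neighborhoods.
* **For orthogonal projections** there are short Cauchy–Schwarz arguments at the single scale $r$. See [JMMR, Proposition 2.6], or combine Falconer's Lemmas 2.2 and 3.1 in [F]. This route uses the fact that a ball projects onto a ball of the same radius. Nothing of that kind is assumed for the merely continuous maps above.

The contribution of this note is the proof in Section 3. It covers the general theorem and uses only basic integration theory.

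| Task | In [BT] | Here |
|---|---|---|
| Spread $\mu$ over a neighborhood | Covering argument and reweighting | Add a random vector |
| Bound the energy | Three ranges of radii, summarized from [M1] | One inequality for all radii |
| Pass to the measure of the image | Lower derivatives, differentiation theorem, $L^2$ densities, Cauchy–Schwarz | Delete colliding balls and let their radius tend to zero |
| Average over $\alpha$ | A second Cauchy–Schwarz | Part of the same expectation |

The resulting constant is explicit and independent of the ambient dimensions. The assumption in [BT] that $\psi$ has compact support is not needed.

The ingredients are classical. Smoothing by a random translation is standard. The deletion argument is the usual proof of a weak form of Turán's theorem [AS, Chapter 3]. Turán's theorem was applied to potential theory by Erdős, Meir, Sós and Turán [EMST], and to independent random vectors by Katona [K]. The quantity $J$ equals $\iint\max(r,|x-x'|)^{-m}\,d\mu\,d\mu$, which up to normalization is the truncated energy used in [F]. That paper also bounds covering numbers by collision probabilities. I know of no earlier proof of the present theorem by deletion.

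## 3. Proof of the theorem

Choose $x$ with law $\mu$ and, independently, $z$ uniformly in the closed ball $\overline B(0,r/2)\subset\mathbb R^n$. The random point $y=x+z$ lies in the compact set
$$K=F+\overline B(0,r/2)\subset F(r).$$
Choose $\alpha$ with law $\psi$, independently of all the random points below.

**Step 1: two points rarely collide.** Let $y'=x'+z'$ be an independent copy of $y$. The event $|y-y'|<s$ forces $|x-x'|<r+s$, which has probability $G(r+s)$. Given $x,x',z'$, it also confines $z$ to a ball of radius $s$, which has probability at most

$$
\min\Big(1,\frac{2s}{r}\Big)^{n}\le\Big(\frac{3s}{r+s}\Big)^{m+1}.
$$

Here we used that $n\ge m+1$ and that $\frac{s+2s}{s+r}$ lies between $\frac ss$ and $\frac{2s}{r}$. Therefore

$$
\mathbb E\,|y-y'|^{-m}
=m\int_0^\infty\frac{\mathbb P(|y-y'|<s)}{s^{m+1}}\,ds
\le 3^{m+1}m\int_0^\infty\frac{G(r+s)}{(r+s)^{m+1}}\,ds
=3^{m+1}J.
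$$

Put $L=2^m3^{m+1}cJ$. By (T) and Fubini's theorem, for $0<2\delta\le\delta_0$,

$$
\mathbb P\big(|\pi_\alpha y-\pi_\alpha y'|\le2\delta\big)\le c(2\delta)^m\,\mathbb E\,|y-y'|^{-m}\le L\delta^m.\tag{3}
$$

**Step 2: delete the collisions.** Let $N$ be a large integer, and define $\delta$ by $L\delta^m=1/N$. Take independent copies $y_1,\dots,y_N$ of $y$. Let $Z$ be the number of pairs $i<j$ with $|\pi_\alpha y_i-\pi_\alpha y_j|\le2\delta$. By (3),

$$
\mathbb E Z\le\binom N2\frac1N\le\frac N2 .
$$

From the $N$ balls $B(\pi_\alpha y_i,\delta)$, delete one member of each such pair. At least $N-Z$ balls remain. They are disjoint and lie in $(\pi_\alpha K)(\delta)$. By (H), each has measure at least $a\delta^m=a/(LN)$. Since also $Z\ge0$, we get

$$
\min\Big\{\frac aL,\ h\big((\pi_\alpha K)(\delta)\big)\Big\}\ \ge\ \frac aL\Big(1-\frac ZN\Big).
$$

Taking expectations gives

$$
\int_A\min\Big\{\frac aL,\ h\big((\pi_\alpha K)(\delta)\big)\Big\}\,d\psi(\alpha)\ \ge\ \frac a{2L}.
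$$

Let $N\to\infty$, so that $\delta\downarrow0$. As $\pi_\alpha K$ is compact and $h$ is locally finite, $h((\pi_\alpha K)(\delta))\downarrow h(\pi_\alpha K)$ for every $\alpha$. Bounded convergence yields

$$
\int_A h(\pi_\alpha K)\,d\psi(\alpha)\ \ge\ \frac a{2L}=\frac{a}{6^{m+1}cJ}.
$$

Since $K\subset F(r)$, this proves (1).

For (2), use $G(s)\le\min(1,bs^t)$ for $s\ge r$. This gives $J\le\frac{mb}{m-t}r^{t-m}$ if $t<m$, and $J\le mb\log(1/r)+1$ if $t=m$ and $r<1$. ∎

## 4. Remarks on the hypotheses

**Measurability.** Let $E\subset\Omega$ be compact. If $\alpha_k\to\alpha$, each point of $(\pi_\alpha E)(\delta)$ lies in $(\pi_{\alpha_k}E)(\delta)$ for all large $k$. Hence $\alpha\mapsto h((\pi_\alpha E)(\delta))$ is lower semicontinuous. Letting $\delta\downarrow0$ shows that $h(\pi_\alpha E)$ is Borel in $\alpha$. The same follows for $F(r)$, which is an increasing union of compact sets.

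**The two forms of transversality.** In [BT], transversality is also written as
$$\psi\{\alpha:|\pi_\alpha x-\pi_\alpha y|\le\eta|x-y|\}<c\eta^m\qquad(0<\eta\le\delta_0).$$
After replacing $c$ by $\max(c,\delta_0^{-m})$, this holds for all $\eta>0$. Taking $\eta=\delta/|x-y|$ gives (T), so both forms are covered.

**Local finiteness.** The proof in [BT] applies [M2, Theorem 2.12], a theorem about Radon measures, to $h$. Some such assumption is necessary. Let $X=\mathbb R\times\{0,1,\frac12,\frac13,\dots\}$. Let $h$ be length on the lines of positive height and zero on the line of height $0$. Put
$$\pi_\alpha x=(x_1\cos\alpha+x_2\sin\alpha,\,0),$$
with $\alpha$ uniform in $[0,\pi]$. Then (H) and (T) hold with $m=1$, but every image has measure zero.

**The inclusion $F(r)\subset\Omega$.** This is needed for $\pi_\alpha(F(r))$ to be defined. For general $\Omega$ one cannot substitute $F(r)\cap\Omega$. For example, take orthogonal projections and let $\Omega=F$ be a planar self-similar Cantor set of dimension $t<1$. All its projections have length zero.

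The substitution is valid for squares and balls, which are used as domains in [BT]. More generally, let $\Omega\supset F$ be convex, have diameter $D<\infty$, and contain $B(w,\rho)$. For $\varepsilon=r/D\le\frac12$, the set $F'=(1-\varepsilon)F+\varepsilon w$ satisfies $F'(\varepsilon\rho)\subset F(r)\cap\Omega$. If $\mu$ has growth constant $b$ at all scales, its image on $F'$ has growth constant at most $2^tb$. Applying (2) to $F'$ gives the same orders in $r$.

## 5. Two supplements

Neither supplement is needed for the theorem.

### 5.1 The energy inequalities

Deletion also gives both inequalities of [BT, Lemma 3.2]. We do not reprove the $L^2$ density statement [BT, Lemma 3.1], which the argument bypasses.

**Proposition 1.** *Suppose (T) holds with $|x-y|^\sigma$ in the denominator, where $\sigma>0$. Let $\nu$ be a Borel probability measure on a compact set $K\subset\Omega$, with $I=\iint|x-y|^{-\sigma}\,d\nu\,d\nu<\infty$. Then*

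$$
\int_A h(\pi_\alpha K)\,d\psi\ge\frac{a}{2^{m+1}cI},
\qquad
\int_A\frac{d\psi}{h(\pi_\alpha K)}\le\frac{2^{m+1}cI}{a}.
$$

*Proof.* Give the random points the law $\nu$. Then (3) holds with $L=2^mcI$, and Step 2 gives the first inequality.

For the second, fix $\alpha$ and a small $\delta$. Let $q(\alpha)$ be the probability that $|\pi_\alpha y-\pi_\alpha y'|\le2\delta$. It is positive because finitely many $\delta$-balls cover $\pi_\alpha K$. Deletion with $N=\lceil1/q(\alpha)\rceil$ points gives

$$
h\big((\pi_\alpha K)(\delta)\big)\ge a\delta^m\Big(N-\binom N2q(\alpha)\Big)\ge\frac{a\delta^m}{2q(\alpha)}.
$$

Take reciprocals and integrate, using $\int q\,d\psi\le L\delta^m$. Then let $\delta\downarrow0$ and apply monotone convergence. ∎

### 5.2 Curves and surfaces

The transversality of curve and surface projections is proved in [BT, Lemmas 2.6 and 2.7] by a case analysis of several pages. One differentiation suffices, in every dimension.

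Let $\gamma$ be a real $C^1$ function on $\overline B(0,2\ell)\subset\mathbb R^{n-1}$. Suppose that $|\nabla\gamma|\le M$ and that, for some $\kappa>0$,

$$
(\nabla\gamma(u)-\nabla\gamma(v))\cdot(u-v)\ge\kappa|u-v|^2 .
$$

Up to translation and reflection, this includes the curves and surfaces of those two lemmas. Let $A=\overline B(0,\ell)$ carry normalized Lebesgue measure, and let $\Omega=A\times\mathbb R$. For $x=(\bar x,x_n)\in\Omega$, put
$$\pi_\alpha x=x_n+\gamma(\alpha-\bar x).$$

**Proposition 2.** *This family satisfies (T) with $m=1$.*

*Proof.* Put $g(\alpha)=\pi_\alpha x-\pi_\alpha y$ and $d=|\bar x-\bar y|$. Taking $c\ge2$, we may assume that $\delta\le|x-y|/2$. We may also assume that $|g(\alpha)|\le\delta$ for some $\alpha$. Then

$$
|x-y|\le d+|x_n-y_n|\le(1+M)d+\delta,
\qquad\text{so}\qquad d\ge\frac{|x-y|}{2(1+M)}.
$$

The derivative of $g$ in the direction $(\bar y-\bar x)/d$ is at least $\kappa d$. Each chord of $A$ in that direction therefore meets $\{|g|\le\delta\}$ in length at most $2\delta/(\kappa d)$. Fubini's theorem gives (T). ∎

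Now let $\Gamma$ be the graph of $\gamma$. Let a compact set $F\subset\mathbb R^n$ carry a probability measure with $\mu(B(x,s))\le bs^t$, where $t\le1$. Pass to a compact piece of $F$ with positive mass and diameter at most $\ell/2$, renormalize $\mu$, and translate the piece to contain $0$. Then $F(r)\subset\Omega$ for $r\le\ell/2$. Since $(\alpha,\pi_\alpha x)\in x+\Gamma$, Fubini's theorem and (2) give, for small $r$,

$$
|F(r)+\Gamma|\ \gtrsim\
\begin{cases}
r^{1-t},&t<1,\\
1/\log(1/r),&t=1.
\end{cases}
$$

These are the Favard curve and surface length bounds of [BT].

In the plane, the $4^{-k}$-neighborhood of the four-corner Cantor set is covered by nine translates of its $k$-th generation $\mathcal K_k$. Hence $|\mathcal K_k+\Gamma|\gtrsim1/k$, which is the lower bound of [CDT].
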